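\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bW}{\mathbb W}
\newcommand{\bG}{\mathbb G}
\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\wh}{\widehat}
\newcommand{\deq}{\coloneqq}
\newcommand{\abs}[1]{\lvert #1\rvert}
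\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\up}[1]{\lceil #1\rceil_\nu}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{A second-moment proof of the mean-field limit\\
of quantum Bose gases at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Fr\"ohlich, Knowles, Schlein, and
Sohinger: in dimensions $d\leq 3$, the Wick-ordered reduced density matrices of
a grand canonical Bose gas converge uniformly, in the mean-field limit, to the
Wick-ordered correlation functions of a renormalized classical field. The proof
covers every continuous interaction of positive type, on the torus and in a trap.
It also gives the convergence of the relative partition function and, in a trap,
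the same decay as the original. In Ginibre's path representation, the closed
loops enter only through the centred density of the ideal gas. Two variance
computations show that this density is nearly constant in imaginary time and
close to the Wick square of a Gaussian field. Wick ordering acts on the open
paths as a finite difference of a smooth function, and the theorem follows by
dominated convergence. We use neither a Hubbard--Stratonovich transformation nor
a variational principle.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}
In the mean-field scaling, $n$ bosons with pair potential $v$ in a domain
$\Lambda$ of dimension $d\leq3$ have the Hamiltonian
\[
\nu\sum_{i=1}^n h_i+\frac{\nu^2}{2}\sum_{i,j=1}^n v(x_i-x_j)\,,
\qquad h=\kappa-\Delta/2\,.
\]
We study the associated grand canonical Gibbs state at unit temperature as
$\nu\to0$. Each low-lying mode of $h$ then carries of order $1/\nu$ particles,
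and the gas is described by a classical field with formal law proportional to
\[
\exp\biggl(-\scalar{\phi}{h\phi}
-\frac12\int\dd x\,\dd y\,\abs{\phi(x)}^2\,v(x-y)\,\abs{\phi(y)}^2\biggr)
\,\mathrm D\phi\,.
\]
For $d>1$ the mean of $\abs{\phi(x)}^2$ is infinite. In both models the density
must therefore be centred, or Wick ordered, before it is inserted into the
interaction.

Fr\"ohlich, Knowles, Schlein, and Sohinger \cite{FKSS} proved this limit in a
strong form. Once their free singularities are removed by Wick ordering, all
reduced density matrices converge in the supremum norm. The purpose of this paper
is to prove that theorem, under the same hypotheses, by an elementary argument.

Let us describe the earlier work. The limit was first obtained for $d=1$ by
Lewin, Nam, and Rougerie \cite{LNR15}, by a variational method. A perturbative
proof, which for $d=2,3$ applies to a modified Gibbs state, appeared in
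\cite{FKSS17}. The true Gibbs state in $d=2,3$ was treated in \cite{LNR21}, by the
variational method and new correlation inequalities, and in \cite{FKSS}, by a
functional integral over an auxiliary white-noise field. Both methods have since
been extended to interactions of shrinking range \cite{FKSSphi,NZZ,CKRT}. On a
lattice, where no renormalization is needed, the limit was derived in
\cite{FKSSloop} from the convergence of Ginibre's loop ensemble to that of
Symanzik; see also \cite{FKSSpath}.

The shortest approach to the continuum problem known to us is that of Liang
\cite[Section 3]{Liang1}, \cite{Liang2}. It writes the ideal gas as a Gaussian
mixture of coherent states. The free energy is then bounded on one side by the
Golden--Thompson inequality, and on the other by a Berezin--Lieb inequality for
the relative entropy. On the torus this gives the limit of the partition function,
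and of the reduced density matrices in Hilbert--Schmidt and $L^r$ norms. These
norms do not control the kernels on the diagonal. As far as we know, the uniform
convergence of the Wick-ordered kernels for $d=2,3$ has so far been proved only
through the functional integral of \cite{FKSS}.

Our proof uses one positive measure on families of Brownian paths, and its two
main estimates concern the \emph{ideal} gas. Compared with \cite{FKSS}, it needs
no auxiliary field, and hence no regularization of that field, no space-time Green
function, and no comparison of effective actions. The classical theory also needs
no separate analysis, because its path representation comes out of the same
limit. Compared with \cite{Liang1,Liang2}, the Golden--Thompson and entropy
inequalities are replaced by one explicit variance (Lemma \ref{lem:freeze}), and
the conclusion is the uniform one.

Several ingredients are borrowed. The separation of open paths from loops is due
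to Ginibre \cite{Ginibre}. The description of the ideal gas as a Poisson process
with Gaussian random intensity goes back to Macchi \cite{Macchi}; see \cite{MM},
and \cite{DNR} for a recent use of such processes for interacting gases. It is the
position-space form of the coherent-state representation in \cite{Liang1}, where
the comparison field of covariance $\nu/(\ee^{\nu h}-1)$ and the variance
\eqref{poisson_var} already appear. Comparisons between equal-time and
unequal-time correlations are central to \cite{LNR21}, where they are needed for
the interacting state. The limiting formula \eqref{dynkin} is a version of the
representation of Symanzik, Brydges--Fr\"ohlich--Spencer, and Dynkin
\cite{Sym,BFS,Dynkin}, and the limit of the loop density reflects Le Jan's
isomorphism \cite{LeJan}. From \cite{FKSS} we take the observation that Wick
ordering gains one power of the duration of each open path, the deduction of
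Theorem \ref{thm:Lr} from Theorem \ref{thm:main}, and the use of bridge excursions
for the decay in a trap. Whatever we use from these works is proved below.

\subsection{One-particle space and interaction potential}
Let $d\in\{1,2,3\}$ and $\Lambda=\R^d/\bL$, where either $\bL=L\Z^d$ with $L>0$
or $\bL=\{0\}$. Set $\cH\deq L^2(\Lambda;\mathbb C)$, with inner product linear in
the second argument. We write $A(x,y)$ for the kernel of an operator $A$. Fix
$\kappa>0$, and for $\nu\geq0$ let
\[
h_\nu\deq\kappa-\Delta/2+U_\nu\,.
\]
The continuous potential $U_\nu\geq0$ is specified in Assumption \ref{ass:torus}
or \ref{ass:trap}. Positive values of $\nu$ refer to the quantum gas and $\nu=0$
to the classical field. The corresponding covariances are
\[
G_\nu\deq\frac{\nu}{\ee^{\nu h_\nu}-1}\quad(\nu>0)\,,\qquad G_0\deq h_0^{-1}\,.
\]

\begin{assumption}\label{ass:v}
The function $v\colon\Lambda\to\R$ is even, bounded, and continuous, and its
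Fourier transform is a nonnegative measure.
\end{assumption}

By Bochner's theorem, $v(x)=\int\hat v(\dd k)\cos(k\cdot x)$ for an even
nonnegative measure $\hat v$ of total mass $v(0)$. On the torus, $\hat v$ is
carried by $\frac{2\pi}{L}\Z^d$.

\subsection{Classical field theory}
Let $(u_j)_{j\geq0}$ be an orthonormal eigenbasis of $h_0$ with nondecreasing
eigenvalues $\lambda_j$, and let $\cP_K$ project onto the span of $u_0,\dots,u_K$.
The free field is $\phi\deq\sum_j\lambda_j^{-1/2}\xi_ju_j$, where the $\xi_j$ are
independent standard complex Gaussians. For a product of centred jointly Gaussian
variables, the Wick ordering $\wick{\cdots}$ is the sum over all partial pairings
of the factors, each pair being replaced by minus its expectation. The interaction
is
\[
W\deq\lim_{K\to\infty}W_K\,,\qquad
W_K\deq\frac12\int\dd x\,\dd y\,\wick{\abs{\cP_K\phi(x)}^2}\;v(x-y)\;
\wick{\abs{\cP_K\phi(y)}^2}\,;
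\]
the existence of the limit is part of Lemma \ref{lem:Y}. For
$\f x,\f y\in\Lambda^p$ we set, in the sense of distributions,
\[
\zeta\deq\E\,\ee^{-W}\,,\qquad
\gamma_p(\f x,\f y)\deq\frac1\zeta\,
\E\biggl[\ee^{-W}\prod_{i=1}^p\phi(x_i)\bar\phi(y_i)\biggr]\,.
\]
The \emph{Wick-ordered correlation function} $\wh\gamma_p$ is obtained by Wick
ordering the product of fields in this formula. Let $[p]\deq\{1,\dots,p\}$ and
$\f x_I\deq(x_i)_{i\in I}$, and let a superscript $0$ on $\gamma$, $\Gamma$, $H$,
or $Z$ indicate $v=0$. Sorting the partial pairings by their unpaired points gives
\begin{equation}\label{hat_gamma}
\wh\gamma_p(\f x,\f y)=\sum_{\substack{I,J\subset[p]\\ \abs I=\abs J}}
(-1)^{p-\abs I}\,\gamma_{\abs I}(\f x_I,\f y_J)\,
\gamma^0_{p-\abs I}(\f x_{I^c},\f y_{J^c})\,.
\end{equation}

\subsection{Quantum many-body system}
Let $\nu>0$. The function $\varrho(x)\deq G_\nu(x,x)$ is $\nu$ times the particle
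density of the ideal gas. On the bosonic Fock space over $\cH$, with creation and
annihilation operators $a^*,a$ and trace $\Tr$, the renormalized Hamiltonian is
\begin{multline}\label{H}
H\deq\nu\int\dd x\,a^*(x)(h_\nu a)(x)\\
+\frac12\int\dd x\,\dd y\,\bigl(\nu a^*(x)a(x)-\varrho(x)\bigr)\,v(x-y)\,
\bigl(\nu a^*(y)a(y)-\varrho(y)\bigr)\,.
\end{multline}
Its $n$-particle component $H_n$ is written out in \eqref{Hn}. Set
$Z\deq\Tr\ee^{-H}$ and $\cZ\deq Z/Z^0$. With $P_n$ the projection onto symmetric
functions of $n$ variables, the reduced density matrices are
\begin{align}
\Gamma_p(\f x,\f y)&\deq\frac1Z\Tr\bigl(a^*(y_1)\cdots a^*(y_p)\,
a(x_1)\cdots a(x_p)\,\ee^{-H}\bigr)\notag\\
&=\frac1Z\sum_{n\geq0}\frac{(p+n)!}{n!}\int_{\Lambda^n}\dd\f z\,
\bigl(\ee^{-H_{p+n}}P_{p+n}\bigr)(\f x\f z,\f y\f z)\,,\label{Gamma}
\end{align}
where $\f x\f z$ is the concatenated vector. Their Wick-ordered versions are
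\begin{equation}\label{hat_Gamma}
\wh\Gamma_p(\f x,\f y)\deq\sum_{\substack{I,J\subset[p]\\ \abs I=\abs J}}
(-1)^{p-\abs I}\,\Gamma_{\abs I}(\f x_I,\f y_J)\,
\Gamma^0_{p-\abs I}(\f x_{I^c},\f y_{J^c})\,.
\end{equation}
This is the kernel of
$\sum_k\binom pk^2(-1)^{p-k}P_p(\Gamma_k\otimes\Gamma^0_{p-k})P_p$, which is the
definition used in \cite{FKSS}.

\subsection{Results I: torus}

\begin{assumption}\label{ass:torus}
We have $\Lambda=\R^d/L\Z^d$, and $U_\nu=0$ for all $\nu\geq0$.
\end{assumption}

The next two statements are Theorems 1.3 and 1.7 of \cite{FKSS}. The second is the
main one.

\begin{theorem}[Partition function and reduced density matrices]\label{thm:Lr}
Under Assumptions \ref{ass:v} and \ref{ass:torus}, $\cZ\to\zeta$ as $\nu\to0$. If
$p\geq1$, and $r\in[1,\infty]$ satisfies $d(1-1/r)<2$, then
$\nu^p\Gamma_p\to\gamma_p$ in $L^r(\Lambda^{2p})$. The convergence is locally
uniform on the set where the $2p$ arguments are distinct.
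\end{theorem}

\begin{theorem}[Wick-ordered reduced density matrices]\label{thm:main}
Under Assumptions \ref{ass:v} and \ref{ass:torus}, for every $p\geq1$ the kernels
$\wh\Gamma_p$ and $\wh\gamma_p$ are continuous, and
\[
\lim_{\nu\to0}\ \sup_{\f x,\f y\in\Lambda^p}
\bigl\lvert\nu^p\,\wh\Gamma_p(\f x,\f y)-\wh\gamma_p(\f x,\f y)\bigr\rvert=0\,.
\]
\end{theorem}

Further consequences of Theorem \ref{thm:main}, for density correlations and the
particle number, are drawn in \cite{FKSS}; we do not repeat them.

\subsection{Results II: trapping potentials}

\begin{assumption}\label{ass:trap}
We have $\Lambda=\R^d$. The potentials $U_\nu$ are continuous and converge locally
uniformly to $U_0$ as $\nu\to0$. There are constants $c_0>0$, $C_0\geq1$, and
$\theta\geq2$ such that $U_\nu(x)\geq c_0\abs x^\theta$ and $U_\nu\geq U_0/C_0$.
Finally, $\sup_{\nu>0}\tr h_\nu^{-2}<\infty$.
\end{assumption}

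Decay is measured by the weight
\[
\Upsilon_{\theta,c}(\f x,\f y)\deq\sum_{\pi\in S_p}\prod_{i=1}^p
\bigl(1+\abs{x_i}+\abs{y_{\pi(i)}}\bigr)^{-\theta(2-d/2)}\,
\ee^{-c\abs{x_i-y_{\pi(i)}}}\,.
\]
The following is Theorem 1.12 of \cite{FKSS}.

\begin{theorem}\label{thm:trap}
Under Assumptions \ref{ass:v} and \ref{ass:trap}, $\cZ\to\zeta$ as $\nu\to0$.
There is $c>0$ such that, for all $p\geq1$ and $\varepsilon>0$,
\[
\lim_{\nu\to0}\ \sup_{\f x,\f y}
\frac{\abs{\nu^p\,\wh\Gamma_p(\f x,\f y)-\wh\gamma_p(\f x,\f y)}}
{\Upsilon_{\theta-\varepsilon,c}(\f x,\f y)}=0\,.
\]
\end{theorem}

\subsection{The path representation and strategy of proof}
Because $v$ is of positive type, the Feynman--Kac weight of a family of paths is
$g(X)=\ee^{-\norm X^2/2}$, where the centred density $X$ of the family is a vector
in a Hilbert space. Separating the $p$ open paths from the closed loops gives
\[
\nu^p\,\Gamma_p(\f x,\f y)=\frac1{F_\nu(0)}\sum_{\pi\in S_p}\int\prod_{i=1}^p
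\bG^\nu_{x_i,y_{\pi(i)}}(\dd\omega_i)\,
F_\nu\Bigl(\sum_i\ell_\nu(\omega_i)\Bigr)\,.
\]
Here $\bG^\nu_{x,y}$ is a measure on paths from $x$ to $y$, the vector
$\ell_\nu(\omega)$ is the density of the path $\omega$, and $F_\nu(w)$ is the
expectation of $g(X+w)$ in the ideal gas. In particular $F_\nu(0)=\cZ$. The limit
is taken in three steps.

\emph{Step 1: the loops.} In the ideal gas, $X$ is close to its value $X^\circ$ at
imaginary time zero. At that time the particles form a Poisson process of
intensity $\abs{\phi_\nu}^2/\nu$, where $\phi_\nu$ is Gaussian with covariance
$G_\nu$. So $X^\circ$ is close to $\wick{\abs{\phi_\nu}^2}$. Both mean square
errors are $O(\nu\tr G_\nu)$, and hence $F_\nu$ converges uniformly.

\emph{Step 2: the open paths.} For paths of fixed duration, $\ell_\nu(\omega)$ is
a convergent Riemann sum. The limit is unchanged if the paths are observed only at
multiples of $\nu$. After that change the right-hand side above is exactly a
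correlation function of $\phi_\nu$, which identifies the limit as $\gamma_p$.

\emph{Step 3: Wick ordering.} Passing from $\Gamma_p$ to $\wh\Gamma_p$ replaces
$F_\nu$ by its $p$-fold finite difference in the directions $\ell_\nu(\omega_i)$.
This yields a factor $t$ for each path of duration $t$. The heat kernel
singularity $t^{-d/2}$ becomes $t^{1-d/2}$, which is integrable for $d\leq3$, and
dominated convergence applies at every point, including the diagonal.

\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation and constructs the Wick square. Section
\ref{sec:rep} contains two exact identities for the quantum gas, and Section
\ref{sec:mf} carries out the three steps. Section \ref{sec:torus} concludes the
proofs on the torus, and Section \ref{sec:trap} supplies the two one-particle
estimates needed in a trap.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}
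In Sections \ref{sec:prelim}--\ref{sec:mf} we make Assumption \ref{ass:v} and one
of Assumptions \ref{ass:torus} and \ref{ass:trap}. Positive constants $C,c$ may
depend on $p$ and on the data in these assumptions, but not on $\nu$. We write
$\pi\f y\deq(y_{\pi(i)})_i$, and $\norm A_q$ for the Schatten norm of exponent $q$.
For $t>0$ we set $\up t\deq\nu\lceil t/\nu\rceil$ if $\nu>0$, and
$\lceil t\rceil_0\deq t$.

\subsection{The interaction as a norm}
Let $\cK\deq L^2(\hat v;\R)$, and let $\Phi(x)\in\cK$ be the function
$k\mapsto\Phi_k(x)\deq\cos(k\cdot x)+\sin(k\cdot x)$. Since $\hat v$ is even,
\[
\scalar{\Phi(x)}{\Phi(y)}=v(x-y)\,.
\]
Thus $\norm{\Phi(x)}^2=v(0)$, and $\Phi\colon\Lambda\to\cK$ is uniformly continuous.
With $m\deq\int\dd x\,\varrho(x)\Phi(x)$, the $n$-particle component of \eqref{H} is
\begin{equation}\label{Hn}
H_n=\nu\sum_{i=1}^n(h_\nu)_i
+\frac12\Bigl\lVert\nu\sum_{i=1}^n\Phi(x_i)-m\Bigr\rVert^2\,.
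\end{equation}
To allow for imaginary time we use $\cE\deq L^2([0,1];\cK)$, which contains $\cK$
isometrically as the constant functions. For $w\in\cE$ set
\[
g(w)\deq\ee^{-\norm w^2/2}\,.
\]
The function $g$ takes values in $(0,1]$ and is $1$-Lipschitz.

\begin{lemma}\label{lem:diff}
For all $w,w_1,\dots,w_p\in\cE$,
\[
\biggl\lvert\sum_{I\subset[p]}(-1)^{p-\abs I}\,
g\Bigl(w+\sum_{i\in I}w_i\Bigr)\biggr\rvert\leq C\prod_{i=1}^p\norm{w_i}\,.
\]
\end{lemma}

\begin{proof}
The sum equals $\int_{[0,1]^p}\dd\f s\,\partial_{s_1}\cdots\partial_{s_p}g(w')$,
where $w'=w+\sum_is_iw_i$. The integrand is $g(w')$ times a sum over partial
pairings of $[p]$, with a factor $-\scalar{w_i}{w_j}$ for each pair and
$-\scalar{w'}{w_i}$ for each unpaired index. It remains to note that
$(1+\norm{w'})^pg(w')$ is bounded.
\end{proof}

\subsection{Brownian paths}
Let $\beta$ be a standard Brownian bridge in $\R^d$ on $[0,1]$, from $0$ to $0$,
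and let $\psi^t(x)\deq(2\pi t)^{-d/2}\ee^{-\abs x^2/2t}$. For $x,y\in\Lambda$,
represented by points of $\R^d$, define a measure on continuous paths
$[0,t]\to\Lambda$ by
\begin{equation}\label{bridge}
\begin{gathered}
\int\bW^{\nu,t}_{x,y}(\dd\omega)\,F(\omega)\deq\sum_{q\in\bL}\psi^t(y+q-x)\,
\E\Bigl[\ee^{-\kappa t-\int_0^t\dd s\,U_\nu(\omega_q(s))}F(\omega_q)\Bigr]\,,\\
\omega_q(ts)\deq x+s(y+q-x)+\sqrt t\,\beta(s)\qquad(0\leq s\leq1)\,.
\end{gathered}
\end{equation}
By the Feynman--Kac formula its total mass is $\ee^{-th_\nu}(x,y)$. Since
$U_\nu\geq0$,
\begin{equation}\label{heat}
\ee^{-th_\nu}(x,y)\leq C(1+t^{-d/2})\,\ee^{-\kappa t}\,,\qquad
\int\dd y\,\ee^{-th_\nu}(x,y)\leq\ee^{-\kappa t}\,.
\end{equation}
The Markov property says that concatenation maps
$\int\dd z\,\bW^{\nu,s}_{x,z}\otimes\bW^{\nu,t}_{z,y}$ to $\bW^{\nu,s+t}_{x,y}$. In
particular, Feynman--Kac kernels obey the semigroup law at every point, so that
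traces can be computed by integrating them over the diagonal. For $\nu\geq0$ set
\[
\bG^\nu_{x,y}\deq\int_0^\infty\dd t\;\bW^{\nu,\up t}_{x,y}\,.
\]
This measure has total mass $G_\nu(x,y)$. For $\nu>0$ it equals
$\nu\sum_{n\geq1}\bW^{\nu,n\nu}_{x,y}$.

For a path $\omega$ of duration $t$ let
$\ell_0(\omega)\deq\int_0^t\dd s\,\Phi(\omega(s))\in\cK$. If $\nu>0$ and $t=n\nu$,
we also define the Riemann sums $\ell_\nu(\omega)\in\cE$ and
$\ell^\circ_\nu(\omega)\in\cK$ by
\[
\ell_\nu(\omega)(\tau)\deq\nu\sum_{j=0}^{n-1}\Phi\bigl(\omega(\nu j+\nu\tau)\bigr)
\quad(0\leq\tau\leq1)\,,\qquad
\ell^\circ_\nu(\omega)\deq\nu\sum_{j=1}^{n-1}\Phi\bigl(\omega(\nu j)\bigr)\,.
\]
For every $\nu\geq0$,
\begin{equation}\label{ell}
\norm{\ell_\nu(\omega)}\leq\sqrt{v(0)}\;t\,.
\end{equation}

\subsection{Gaussian fields}

\begin{lemma}\label{lem:cov}
We have $\tr G_0^2<\infty$. As $\nu\to0$, $\norm{G_\nu^{1/2}-G_0^{1/2}}_4\to0$ and
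$\nu\tr G_\nu\to0$.
\end{lemma}

\begin{proof}
On the torus $h_\nu=h_0$, and $\sum_j\lambda_j^{-2}<\infty$ because $d\leq3$. Both
limits follow by dominated convergence in the sum over eigenvalues, using
\begin{equation}\label{scalar}
0\leq\frac1\lambda-\frac{\nu}{\ee^{\nu\lambda}-1}\leq\frac\nu2\,,\qquad
\frac{\nu^2}{\ee^{\nu\lambda}-1}\leq\min\Bigl\{\frac\nu\lambda,
\frac2{\lambda^2}\Bigr\}\qquad(\lambda>0)\,.
\end{equation}
The proof for a trap is given at the start of Section \ref{sec:trap}.
\end{proof}

For a Hilbert--Schmidt operator $A$ on $\cH$, the series
$\phi_A\deq\sum_j\xi_jAu_j$ is a Gaussian vector in $\cH$ with covariance $AA^*$.
Its Wick square, as seen by the interaction, is
\[
Y_A\deq\int\dd x\,\bigl(\abs{\phi_A(x)}^2-\E\abs{\phi_A(x)}^2\bigr)\,\Phi(x)\in\cK\,.
\]
For $\nu>0$ and $A=G_\nu^{1/2}$ we denote these by $\phi_\nu$ and $Y_\nu$. Thus
$Y_\nu=\int\dd x\,\abs{\phi_\nu(x)}^2\Phi(x)-m$.

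\begin{lemma}\label{lem:Y}
There is a random vector $Y_0\in\cK$ such that $W_K\to W=\frac12\norm{Y_0}^2$ in
$L^1$. As $\nu\to0$ we have $\E\norm{Y_\nu-Y_0}^2\to0$, and
$\scalar f{\phi_\nu}\to\scalar f\phi$ in $L^r$ for all $f\in\cH$ and $r<\infty$.
\end{lemma}

\begin{proof}
Regard $\Phi_k$ as a multiplication operator, of norm at most $\sqrt2$. Then
\[
Y_A(k)=\sum_{j,l}(\bar\xi_j\xi_l-\delta_{jl})\,\scalar{u_j}{A^*\Phi_kA\,u_l}\,,
\]
and the variables $\bar\xi_j\xi_l-\delta_{jl}$ are orthonormal. By H\"older's
inequality for Schatten norms,
\[
\E\norm{Y_A-Y_B}^2=\int\hat v(\dd k)\,\norm{A^*\Phi_kA-B^*\Phi_kB}_2^2
\leq2v(0)\bigl(\norm A_4+\norm B_4\bigr)^2\norm{A-B}_4^2\,.
\]
Hence $A\mapsto Y_A$ extends continuously, in mean square, to all $A$ with
$\norm A_4<\infty$. Let $Y_0$ be its value at $G_0^{1/2}$. Since
$W_K=\frac12\norm{Y_A}^2$ for $A=G_0^{1/2}\cP_K$, the first two claims follow from
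Lemma \ref{lem:cov}. So does the last, because $\scalar f{\phi_\nu-\phi}$ is
Gaussian with variance $\norm{(G_\nu^{1/2}-G_0^{1/2})f}^2$.
\end{proof}

\section{Path representation of quantum many-body systems}\label{sec:rep}

In this section $\nu>0$ is fixed. We introduce a positive measure and evaluate it
in two ways, in Propositions \ref{prop:open} and \ref{prop:poisson}. Let
$b_j\in(0,1)$ be the eigenvalues of the trace class operator $\ee^{-\nu h_\nu}$, so
that $Z^0=\prod_j(1-b_j)^{-1}$.

\subsection{Families of legs}
Call a path of duration $\nu$ a \emph{leg}. For $p\geq0$ and
$\f x,\f y\in\Lambda^p$, define a measure on finite sequences of legs
$(\eta_1,\dots,\eta_{p+n})$ by
\begin{equation}\label{M}
\bM_{\f x,\f y}\deq\frac{\nu^p}{Z^0}\sum_{n\geq0}\frac1{n!}\int_{\Lambda^n}\dd\f z
\sum_{\sigma\in S_{p+n}}\bigotimes_{i=1}^{p+n}
\bW^{\nu,\nu}_{(\f x\f z)_i,(\f y\f z)_{\sigma(i)}}\,.
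\end{equation}
For $p=0$ this is a probability measure, which describes the ideal gas; we call it
$\bM$. To a sequence of legs we attach two centred densities,
\[
X\deq\sum_{i=1}^{p+n}\ell_\nu(\eta_i)-m\in\cE\,,\qquad
X^\circ\deq\nu\sum_{j=1}^n\Phi(z_j)-m\in\cK\,,
\]
where $z_j=\eta_{p+j}(0)$. For $p=0$ we have $X^\circ=X(0)$.

At time $\nu\tau$ the interaction in \eqref{Hn}, evaluated along the legs, equals
$\frac12\norm{X(\tau)}^2$. Its Feynman--Kac weight is therefore
$\exp(-\frac12\int_0^1\dd\tau\,\norm{X(\tau)}^2)=g(X)$, and \eqref{Gamma} becomes
\begin{equation}\label{FK}
\cZ\,\nu^p\,\Gamma_p(\f x,\f y)=\int\dd\bM_{\f x,\f y}\;g(X)\,.
\end{equation}
For $w\in\cE$ define
\[
F_\nu(w)\deq\int\dd\bM\;g(X+w)\,,\qquad F^\circ_\nu(w)\deq\int\dd\bM\;g(X^\circ+w)\,.
\]
The case $p=0$ of \eqref{FK} reads $\cZ=F_\nu(0)$.

\subsection{Open paths}

\begin{proposition}\label{prop:open}
For all $\f x,\f y\in\Lambda^p$,
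\begin{equation}\label{open}
\int\dd\bM_{\f x,\f y}\;g(X)=\sum_{\pi\in S_p}\int\prod_{i=1}^p
\bG^\nu_{x_i,y_{\pi(i)}}(\dd\omega_i)\,
F_\nu\Bigl(\sum_{i=1}^p\ell_\nu(\omega_i)\Bigr)\,.
\end{equation}
The same identity holds with $X^\circ,F^\circ_\nu,\ell^\circ_\nu$ in place of
$X,F_\nu,\ell_\nu$.
\end{proposition}

\begin{proof}
In \eqref{M}, leg $i$ ends at $y_{\sigma(i)}$ if $\sigma(i)\leq p$, and at the
starting point of leg $\sigma(i)$ otherwise. Start from a leg $i\leq p$ and follow
$\sigma$. After passing through $n_i\geq0$ further legs, all with labels larger
than $p$, we arrive at a point $y_{\pi(i)}$. This defines $\pi\in S_p$ and $p$
disjoint chains. The other $n'=n-\sum_in_i$ labels are permuted among themselves.

Given $\pi$, $(n_i)$, and $n'$, there are $n!/n'!$ ways to label the further legs of
the chains. They all contribute equally, because $X$ and $X^\circ$ are symmetric in
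the labels larger than $p$. By the Markov property, integrating over the $n_i$
junctions of the $i$th chain produces a path $\omega_i$ with measure
$\bW^{\nu,(n_i+1)\nu}_{x_i,y_{\pi(i)}}$. The sum over $n_i$, with one factor $\nu$,
gives $\bG^\nu_{x_i,y_{\pi(i)}}$. The remaining legs carry the factor
$1/(Z^0\,n'!)$, and the sum over $n'$ gives $\bM$. Finally, the $i$th chain adds
$\ell_\nu(\omega_i)$ to $X$ and $\ell^\circ_\nu(\omega_i)$ to $X^\circ$. All terms
are nonnegative, so the rearrangements are allowed.
\end{proof}

\subsection{Poisson representation}
Conditionally on $(\xi_j)$, let $\Pi_\nu$ be a Poisson process on $\Lambda$ with
the finite intensity $\nu^{-1}\abs{\phi_\nu(z)}^2\,\dd z$, and set
\[
Y^\circ_\nu\deq\nu\sum_{z\in\Pi_\nu}\Phi(z)-m\,.
\]
The conditional mean of $Y^\circ_\nu$ is $Y_\nu$, and the formula for the variance
of a Poisson sum gives
\begin{equation}\label{poisson_var}
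\E\norm{Y^\circ_\nu-Y_\nu}^2
=\nu^2\,\E\int\dd z\,\frac{\abs{\phi_\nu(z)}^2}\nu\,\norm{\Phi(z)}^2
=v(0)\,\nu\tr G_\nu\,.
\end{equation}

\begin{proposition}\label{prop:poisson}
For bounded measurable $F\colon\cK\to\R$ and almost all $\f x,\f y\in\Lambda^p$,
\[
\int\dd\bM_{\f x,\f y}\;F(X^\circ)
=\E\biggl[F(Y^\circ_\nu)\prod_{i=1}^p\phi_\nu(x_i)\bar\phi_\nu(y_i)\biggr]\,.
\]
In particular, the law of $X^\circ$ under $\bM$ is that of $Y^\circ_\nu$.
\end{proposition}

\begin{proof}
Let $\varphi\deq\phi_A$ with $A=\ee^{-\nu h_\nu/2}$, so that
$\E\,\varphi(x)\bar\varphi(y)=\ee^{-\nu h_\nu}(x,y)$ by the semigroup law. Since
$X^\circ$ depends only on $\f z$, we may integrate out the legs in \eqref{M}. By
Wick's rule for complex Gaussians, the result is
\[
\sum_{\sigma\in S_{p+n}}\prod_{i=1}^{p+n}
\ee^{-\nu h_\nu}\bigl((\f x\f z)_i,(\f y\f z)_{\sigma(i)}\bigr)
=\E\biggl[\prod_{i=1}^p\varphi(x_i)\bar\varphi(y_i)
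\prod_{j=1}^n\abs{\varphi(z_j)}^2\biggr]\,.
\]
The measure $\sum_n\frac1{n!}\prod_{j=1}^n\abs{\varphi(z_j)}^2\dd z_j$ is
$\ee^{\norm\varphi^2}$ times the law of a Poisson process $\Pi$ of intensity
$\abs\varphi^2$. Hence
\[
\int\dd\bM_{\f x,\f y}\;F(X^\circ)=\E\biggl[\frac{\ee^{\norm\varphi^2}}{Z^0}\,
F\Bigl(\nu\sum_{z\in\Pi}\Phi(z)-m\Bigr)
\prod_{i=1}^p\nu\,\varphi(x_i)\bar\varphi(y_i)\biggr]\,.
\]
In an eigenbasis of $h_\nu$, the coordinates $\varphi_j$ are independent complex
Gaussians of variance $b_j$, and
$\ee^{\norm\varphi^2}/Z^0=\prod_j(1-b_j)\ee^{\abs{\varphi_j}^2}$. This is a
probability density, which changes the variance of $\varphi_j$ to $b_j/(1-b_j)$. It
thus turns the law of $\sqrt\nu\,\varphi$ into that of $\phi_\nu$, which proves the
claim. The same computation with absolute values justifies the exchange of $\E$
with the sum over $n$.
\end{proof}

\section{Mean-field limit}\label{sec:mf}

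We now prove the following statement, which contains Theorem \ref{thm:main}.

\begin{proposition}\label{prop:main}
As $\nu\to0$ we have $\cZ\to\zeta$. For every $p\geq1$ the kernels $\wh\Gamma_p$ and
$\wh\gamma_p$ are continuous, and $\nu^p\wh\Gamma_p\to\wh\gamma_p$ uniformly on
compact sets. Moreover,
\begin{equation}\label{apriori}
\abs{\nu^p\,\wh\Gamma_p(\f x,\f y)}\leq\frac C\cZ\sum_{\pi\in S_p}\prod_{i=1}^p
\int_0^\infty\dd t\,\up t\,\ee^{-\up th_\nu}(x_i,y_{\pi(i)})\,.
\end{equation}
\end{proposition}

\subsection{Partition function}
The density of the ideal gas hardly moves in imaginary time.

\begin{lemma}\label{lem:freeze}
We have $\int\dd\bM\,\norm{X-X^\circ}^2\leq2v(0)\,\nu\tr G_\nu$.
\end{lemma}

\begin{proof}
Fix $\tau\in[0,1]$ and a bounded real function $f$ on $\Lambda$. Let
$N_\tau\deq\sum_if(\eta_i(\nu\tau))$, and let $N$ be multiplication by
$\sum_if(x_i)$ on Fock space. By the Feynman--Kac formula,
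\[
S(\tau)\deq\int\dd\bM\;N_0N_\tau
=\frac1{Z^0}\Tr\bigl(N\ee^{-\tau H^0}N\ee^{-(1-\tau)H^0}\bigr)\,,\qquad
\int\dd\bM\;N_\tau^2=S(0)\,.
\]
These are finite, since the particle number of the ideal gas has a finite second
moment. Choose an eigenbasis of $h_\nu$, let $(f_{jl})$ be the matrix of $f$ in it,
and let $(\Psi_{\f n})$ be the associated occupation number basis, with
$H^0\Psi_{\f n}=E_{\f n}\Psi_{\f n}$. Then
\[
S(\tau)=\sum_{\f n,\f n'}\frac{\ee^{-E_{\f n}}}{Z^0}\,
\abs{\scalar{\Psi_{\f n'}}{N\Psi_{\f n}}}^2\,\ee^{-\tau(E_{\f n'}-E_{\f n})}\,.
\]
The terms with $\f n'=\f n$ do not depend on $\tau$. In every other nonzero term,
$\f n'$ arises from $\f n$ by moving one particle from a mode $l$ to a mode
$j\neq l$. The squared matrix element is then $\abs{f_{jl}}^2n_l(n_j+1)$, and the
last exponential is $(b_j/b_l)^\tau$. Under the weights $\ee^{-E_{\f n}}/Z^0$ the
$n_j$ are independent, with means $b_j/(1-b_j)$. Since $(b_j/b_l)^\tau\geq b_j$,
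\begin{align*}
S(0)-S(\tau)&=\sum_{j\neq l}\abs{f_{jl}}^2\,\frac{b_l}{1-b_l}\,
\frac{1-(b_j/b_l)^\tau}{1-b_j}\\
&\leq\sum_{j,l}\abs{f_{jl}}^2\,\frac{b_l}{1-b_l}
=\frac1\nu\int\dd x\,f(x)^2\varrho(x)\,.
\end{align*}
Therefore $\int\dd\bM\,(\nu N_\tau-\nu N_0)^2\leq2\nu\int\dd x\,f(x)^2\varrho(x)$.
For $f=\Phi_k$, the quantity $\nu N_\tau-\nu N_0$ is the value of $X(\tau)-X^\circ$
at $k$. Integrating against $\hat v(\dd k)\,\dd\tau$ gives the claim.
\end{proof}

Define $F_0(w)\deq\E\,g(Y_0+w)$ for $w\in\cE$. By Lemma \ref{lem:Y}, $F_0(0)=\zeta>0$.

\begin{lemma}\label{lem:F}
As $\nu\to0$, both $F_\nu$ and $F^\circ_\nu$ converge to $F_0$ uniformly on $\cE$.
In particular, $\cZ\to\zeta$.
\end{lemma}

\begin{proof}
Recall that $g$ is $1$-Lipschitz. Lemma \ref{lem:freeze} gives
\[
\abs{F_\nu-F^\circ_\nu}\leq\bigl(2v(0)\,\nu\tr G_\nu\bigr)^{1/2}\,,
\]
while Proposition \ref{prop:poisson} and \eqref{poisson_var} give
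\[
\abs{F^\circ_\nu-F_0}\leq\E\norm{Y^\circ_\nu-Y_0}
\leq\bigl(v(0)\,\nu\tr G_\nu\bigr)^{1/2}+\E\norm{Y_\nu-Y_0}\,.
\]
Both bounds tend to zero by Lemmas \ref{lem:cov} and \ref{lem:Y}.
\end{proof}

\subsection{Correlation functions}
We first keep the durations of the open paths fixed. For $\nu\geq0$, $I\subset[p]$,
and $\f t\in(0,\infty)^p$, set
\[
Q^I_\nu(\f t,\f x,\f y)\deq\int\prod_{i=1}^p\bW^{\nu,\up{t_i}}_{x_i,y_i}(\dd\omega_i)\,
F_\nu\Bigl(\sum_{i\in I}\ell_\nu(\omega_i)\Bigr)\,.
\]
For $\nu>0$, let $Q^\circ_\nu$ be the same expression with $I=[p]$ and with
$F^\circ_\nu,\ell^\circ_\nu$ in place of $F_\nu,\ell_\nu$.

\begin{lemma}\label{lem:Q}
Fix $\f t$. For each $\nu\geq0$, $Q^I_\nu$ is continuous in $(\f x,\f y)$. If
$\nu\to0$ along a sequence and $(\f x^\nu,\f y^\nu)\to(\f x,\f y)$, then
\[
Q^I_\nu(\f t,\f x^\nu,\f y^\nu)\to Q^I_0(\f t,\f x,\f y)\,,\qquad
Q^\circ_\nu(\f t,\f x^\nu,\f y^\nu)\to Q^{[p]}_0(\f t,\f x,\f y)\,.
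\]
\end{lemma}

\begin{proof}
Choose convergent representatives of the endpoints in $\R^d$. Insert \eqref{bridge}
for each path, with independent bridges $\beta_i$ and with $q_i\in\bL$. For fixed
$\beta_i$ and $q_i$, the $i$th path $\omega_i^\nu$, reparametrized by $[0,1]$, is
\[
s\mapsto x_i^\nu+s(y_i^\nu+q_i-x_i^\nu)+\up{t_i}^{1/2}\beta_i(s)\,.
\]
It converges uniformly to the reparametrization of the path $\omega_i$ that appears
in $Q^I_0(\f t,\f x,\f y)$. Hence the integral of $U_\nu$ along $\omega_i^\nu$ tends
to that of $U_0$ along $\omega_i$. Since $\Phi$ is uniformly continuous, the Riemann
sums $\ell_\nu(\omega_i^\nu)(\tau)$ and $\ell^\circ_\nu(\omega_i^\nu)$ tend to
$\ell_0(\omega_i)$, uniformly in $\tau$. By Lemma \ref{lem:F} and the continuity of
$F_0$, the integrands of the expectations converge, and they are bounded by $1$. The
Gaussian prefactors converge too, and for fixed $\f t$ they are bounded by
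$C\ee^{-c\abs{q_i}^2}$. Dominated convergence gives both limits. The same argument,
with $\nu$ fixed and only the endpoints moving, gives the continuity.
\end{proof}

The second limit yields the classical counterpart of \eqref{open}.

\begin{lemma}\label{lem:dynkin}
The distribution $\gamma_p$ is the locally integrable function given by
\begin{equation}\label{dynkin}
\zeta\,\gamma_p(\f x,\f y)=\sum_{\pi\in S_p}\int\prod_{i=1}^p
\bG^0_{x_i,y_{\pi(i)}}(\dd\omega_i)\,F_0\Bigl(\sum_{i=1}^p\ell_0(\omega_i)\Bigr)\,.
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_\pi\int\dd\f t\,Q_0^{[p]}(\f t,\f x,\pi\f y)$, and
it is locally integrable by \eqref{heat}. Let $f_i,\tilde f_i$ be real, continuous,
and compactly supported. Propositions \ref{prop:open} and \ref{prop:poisson} are two
evaluations of $\int\dd\bM_{\f x,\f y}\,g(X^\circ)$, and so
\begin{multline*}
\E\biggl[g(Y^\circ_\nu)\prod_{i=1}^p\scalar{f_i}{\phi_\nu}
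\scalar{\phi_\nu}{\tilde f_i}\biggr]\\
=\sum_{\pi\in S_p}\int_{(0,\infty)^p}\dd\f t\int\dd\f x\,\dd\f y\,
Q^\circ_\nu(\f t,\f x,\pi\f y)\prod_{i=1}^pf_i(x_i)\tilde f_i(y_i)\,.
\end{multline*}
Let $\nu\to0$. By \eqref{poisson_var} and Lemmas \ref{lem:cov} and \ref{lem:Y},
$g(Y^\circ_\nu)\to g(Y_0)=\ee^{-W}$ in $L^2$, and the product of fields converges in
$L^2$. So the left-hand side tends to $\zeta\gamma_p$ tested against
$\prod_if_i(x_i)\tilde f_i(y_i)$. On the right, the integral over $\f x,\f y$
converges for each $\f t$, by Lemma \ref{lem:Q} and the first bound in \eqref{heat}.
By the second bound it is at most $C\ee^{-\kappa\sum_it_i}$ in absolute value. We may
therefore pass to the limit in the integral over $\f t$. Products of test functions
determine a distribution, and \eqref{dynkin} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The convergence of $\cZ$ is in Lemma \ref{lem:F}. Write
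$K_\nu\deq\nu^p\wh\Gamma_p$ for $\nu>0$, and $K_0\deq\wh\gamma_p$. Insert \eqref{FK}
and \eqref{open} into \eqref{hat_Gamma}, and \eqref{dynkin} into \eqref{hat_gamma}.
The free kernels are given by the same formulas with $F_\nu=1$. For fixed $I$,
choosing $J$ together with bijections $I\to J$ and $I^c\to J^c$ amounts to choosing
$\pi\in S_p$. Hence, for every $\nu\geq0$,
\begin{equation}\label{K}
F_\nu(0)\,K_\nu(\f x,\f y)=\sum_{\pi\in S_p}\int_{(0,\infty)^p}\dd\f t\,
\sum_{I\subset[p]}(-1)^{p-\abs I}\,Q^I_\nu(\f t,\f x,\pi\f y)\,.
\end{equation}
For $\nu=0$ this holds almost everywhere, and we take the right-hand side as our
version of $\zeta K_0$.

Each $F_\nu$ is an average of translates of $g$, so it satisfies the bound of Lemma
\ref{lem:diff}. With \eqref{ell} and \eqref{heat} we get, for all $\nu\geq0$ and all
$\f x,\f y$,
\begin{equation}\label{dom}
\biggl\lvert\sum_{I\subset[p]}(-1)^{p-\abs I}Q^I_\nu(\f t,\f x,\f y)\biggr\rvert
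\leq C\prod_{i=1}^p\up{t_i}\,\ee^{-\up{t_i}h_\nu}(x_i,y_i)
\leq C\prod_{i=1}^pt_i^{-1/2}\,\ee^{-\kappa t_i/2}\,.
\end{equation}
The last step uses $s(1+s^{-d/2})\ee^{-\kappa s}\leq Cs^{-1/2}\ee^{-\kappa s/2}$,
valid for $d\leq3$, and $\up{t_i}\geq t_i$. The first inequality in \eqref{dom} gives
\eqref{apriori}.

The right-hand side of \eqref{dom} is integrable in $\f t$. By Lemma \ref{lem:Q} and
dominated convergence in \eqref{K}, every $K_\nu$ with $\nu\geq0$ is continuous, and
$K_\nu(\f x^\nu,\f y^\nu)\to K_0(\f x,\f y)$ whenever $\nu\to0$ and
$(\f x^\nu,\f y^\nu)\to(\f x,\f y)$. Thus $(K_\nu-K_0)(\f x^\nu,\f y^\nu)\to0$ along
every such sequence. Since any sequence in a compact set has a convergent
subsequence, $K_\nu\to K_0$ uniformly on compact sets.
\end{proof}

\section{Proofs of Theorems \ref{thm:Lr} and \ref{thm:main}}\label{sec:torus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
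Apply Proposition \ref{prop:main} to the compact set $\Lambda^{2p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lr}]
We already know that $\cZ\to\zeta$. M\"obius inversion of the sum over $I$ in
\eqref{K} gives
\[
\nu^p\,\Gamma_p(\f x,\f y)=\sum_{\substack{I,J\subset[p]\\ \abs I=\abs J}}
\nu^{\abs I}\,\wh\Gamma_{\abs I}(\f x_I,\f y_J)
\sum_{\pi\colon I^c\to J^c}\ \prod_{i\in I^c}G_\nu(x_i,y_{\pi(i)})\,,
\]
where $\pi$ runs over bijections. The same formula relates $\gamma$, $\wh\gamma$, and
$G_0$. The factors depend on disjoint sets of variables. By Theorem \ref{thm:main},
it therefore suffices to show that
\[
G_\nu-G_0=\int_0^\infty\dd t\,\bigl(\ee^{-\up th_0}-\ee^{-th_0}\bigr)
\]
tends to zero in $L^r(\Lambda^2)$, and uniformly where $x$ and $y$ are at distance at
least $\delta>0$. For each $t>0$ the kernel of the integrand tends to zero uniformly.
By \eqref{heat}, its $L^r$ norm is at most $C(1+t^{-d/2})^{1-1/r}\ee^{-\kappa t}$,
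which is integrable when $d(1-1/r)<2$. At distance at least $\delta$ it is at most
$C_\delta\ee^{-\kappa t}$, by \eqref{bridge}. Dominated convergence applies in both
cases.
\end{proof}

\section{Trapping potentials: proof of Theorem \ref{thm:trap}}\label{sec:trap}

In this section we make Assumption \ref{ass:trap}. It remains to verify Lemma
\ref{lem:cov} and to estimate the right-hand side of \eqref{apriori}.

\begin{proof}[Proof of Lemma \ref{lem:cov} for a trap]
A Schr\"odinger operator with a nonnegative continuous potential is essentially
self-adjoint on $C_c^\infty(\R^d)$ \cite[Theorem X.28]{RS}. Hence the vectors $h_0f$
with $f\in C_c^\infty(\R^d)$ are dense. On them,
\[
(h_\nu^{-1}-h_0^{-1})h_0f=h_\nu^{-1}(U_0-U_\nu)f\to0\,.
\]
As $\norm{h_\nu^{-1}}\leq1/\kappa$, we get $h_\nu^{-1}\to G_0$ strongly, and Fatou's
lemma gives $\tr G_0^2<\infty$. By \eqref{scalar}, $G_\nu\to G_0$ strongly, and
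therefore $G_\nu^{1/2}\to G_0^{1/2}$ strongly.

From $h_\nu\geq h_0/C_0$ we obtain $G_\nu\leq h_\nu^{-1}\leq C_0G_0$. So
$G_\nu^{1/2}=A_\nu G_0^{1/2}$ with $\norm{A_\nu}\leq\sqrt{C_0}$, and
\[
\norm{G_\nu^{1/2}-G_0^{1/2}}_4\leq\norm{(G_\nu^{1/2}-G_0^{1/2})\cP_K}_4
+\bigl(1+\sqrt{C_0}\bigr)\norm{G_0^{1/2}(1-\cP_K)}_4\,.
\]
The first term vanishes as $\nu\to0$, because $\cP_K$ has finite rank. The second
vanishes as $K\to\infty$. Finally, the min-max principle gives
$\nu\tr G_\nu\leq\sum_j\nu^2/(\ee^{\nu\lambda_j/C_0}-1)$, which tends to zero by
\eqref{scalar} and dominated convergence.
\end{proof}

\begin{lemma}\label{lem:decay}
For all $\nu>0$ and $x,y\in\R^d$,
\[
\int_0^\infty\dd t\,\up t\,\ee^{-\up th_\nu}(x,y)
\leq C\,(1+\abs x+\abs y)^{-\theta(2-d/2)}\,\ee^{-c\abs{x-y}}\,.
\]
\end{lemma}

\begin{proof}
By symmetry we may take $R\deq\abs x\geq\abs y$. For $0\leq s\leq1/4$ we have
$\abs{x+s(y-x)}\geq R/2$. If $\sqrt t\,\sup\abs\beta\leq R/4$, the path in
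\eqref{bridge} thus spends a time at least $t/4$ in the region where
$U_\nu\geq c_0(R/4)^\theta$. The complementary event has probability at most
$C\ee^{-cR^2/t}$, by the reflection principle. Hence
\[
\ee^{-th_\nu}(x,y)\leq Ct^{-d/2}\,\ee^{-\kappa t-\abs{x-y}^2/2t}
\bigl(\ee^{-ctR^\theta}+\ee^{-cR^2/t}\bigr)\,.
\]
Now $\kappa t/3+\abs{x-y}^2/2t\geq c\abs{x-y}$ and $\kappa t/3+cR^2/t\geq c'R$. After
decreasing $c$ we obtain
\[
t\,\ee^{-th_\nu}(x,y)\leq C\ee^{-c\abs{x-y}}\,t^{1-d/2}
\bigl(\ee^{-c(1+R)^\theta t}+\ee^{-cR}\,\ee^{-ct}\bigr)\,.
\]
For $\mu>0$ and $d\leq3$,
\[
t^{1-d/2}\,\ee^{-c\mu t}\leq C\mu^{d/2-1}(\mu t)^{-1/2}\,\ee^{-c\mu t/2}\,.
\]
The right-hand side decreases in $t$, so it also bounds the left-hand side evaluated
at $\up t$. Its integral over $t$ is $C\mu^{d/2-2}$. Taking $\mu=(1+R)^\theta$ and
$\mu=1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trap}]
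By Proposition \ref{prop:main}, $\cZ\to\zeta>0$. For small $\nu$, \eqref{apriori} and
Lemma \ref{lem:decay} give $\abs{\nu^p\wh\Gamma_p}\leq C\Upsilon_{\theta,c}$, and the
limit $\wh\gamma_p$ obeys the same bound. If one of the points $x_i,y_i$ has norm
larger than $R$, then
$\Upsilon_{\theta,c}\leq(1+R)^{-\varepsilon/2}\,\Upsilon_{\theta-\varepsilon,c}$,
because $2-d/2\geq1/2$. The ratio in the theorem is then at most
$C(1+R)^{-\varepsilon/2}$. On the remaining compact set,
$\Upsilon_{\theta-\varepsilon,c}$ has a positive lower bound, and the ratio tends to
zero uniformly by Proposition \ref{prop:main}. Let $\nu\to0$ and then $R\to\infty$.
\end{proof}

\end{document}
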